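\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{notation}[equation]{Notation}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\cO}{\mathcal O}
\newcommand{\LL}{\mathbb L}
\newcommand{\red}{\mathtt r}
\newcommand{\bi}{\mathbf i}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\bw}{\mathbf w}
\newcommand{\tT}{\widetilde T}
\newcommand{\tB}{\widetilde B}
\newcommand{\sT}{\mathsf T}
\newcommand{\sB}{\mathsf B}
\newcommand{\sK}{\mathsf K}
\newcommand{\sL}{\mathsf L}
\newcommand{\osp}{\mathfrak{osp}}
\newcommand{\so}{\mathfrak{so}}
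\newcommand{\Br}{\mathrm{Br}}
\newcommand{\Lot}{\otimes^{\mathbf L}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ind}{Ind}

\begin{document}

\title[Odd link homology for $\osp(1|2n)$]{Quiver Hecke superalgebras and odd link homology for $\osp(1|2n)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $n\ge1$ and every dominant weight, we construct a bigraded link
homology from the quiver Hecke superalgebras of $\osp(1|2n)$. It is defined
over $\Z_{(2)}$, it categorifies the corresponding Reshetikhin--Turaev
invariant, and its complex reduces modulo $2$ to Webster's complex for
$\so(2n+1)$. The proof lifts Webster's functors from characteristic $2$ and
needs no coherent choice of signs. For $n=1$ and the two-dimensional
representation, we compute the homology of $(2,k)$ torus links and obtain odd
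Khovanov homology. In particular, the theory differs from the even one.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Quiver Hecke superalgebras were introduced by Kang, Kashiwara and Tsuchioka,
who used them to grade the Hecke--Clifford superalgebras of spin
representation theory \cite{KKT}. Hill and Wang \cite{HW} and Kang, Kashiwara
and Oh \cite{KKO} proved that they categorify halves of quantum Kac--Moody
superalgebras, and that their cyclotomic quotients categorify highest weight
modules. Much of the even theory has since been carried over. Brundan and
Ellis constructed the Kac--Moody $2$-supercategory \cite{BE}, and Brundan and
Kleshchev obtained derived equivalences \cite{BK}. Li and Shi computed the
Nakayama automorphism of a cyclotomic quotient and showed that such a quotient
is semisimple exactly when its defect is zero \cite{LS}.

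The subject has a second origin in topology. Ozsv\'ath, Rasmussen and Szab\'o
found an odd version of Khovanov homology, which agrees with the original
modulo $2$ and differs from it over $\Q$ \cite{ORS}. The search for its
representation-theoretic source led Ellis, Khovanov and Lauda to the odd
nilHecke algebra \cite{EKL,EL}. In the even case, Webster built a link
homology for every representation of every simple Lie algebra from quiver
Hecke algebras \cite{W1}. The connected Cartan superdata of finite type with
an odd vertex are those of $\osp(1|2n)$, so one expects an odd counterpart of
Webster's homology for $\so(2n+1)$. Mikhaylov and Witten predicted such a
theory from gauge theory \cite{MW}. Clark constructed the invariants that it
should categorify, and compared them with those of $\so(2n+1)$ \cite{Cl}. For
$n=1$ there are extensions of odd Khovanov homology to tangles, due to Naisse
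and Putyra \cite{NP} and to Schelstraete and Vaz \cite{SV}. As far as we know,
no construction has been given for any $n\ge2$.

We give one here. A direct imitation of Webster's proof would have to control
a sign in every isotopy move, and already for $n=1$ these signs make the arc
algebras of \cite{NP} non-associative. We use instead that a quiver Hecke
superalgebra is a lift of an ordinary quiver Hecke algebra in characteristic
$2$.

We write $\cO=\Z_{(2)}$ and $\F=\cO/2\cO$, and a bar denotes reduction modulo
$2$. We fix $n\ge1$ and a nonzero dominant integral weight $\lambda$ of
$\so(2n+1)$, and we let $V(\lambda)$ be the simple module of highest weight
$\lambda$. In Definition~\ref{def:T} we attach to each $\ell\ge0$ a graded
$\cO$-superalgebra $T_\ell$. The algebra $T_1$ is the cyclotomic quiver Hecke
superalgebra $\bigoplus_\alpha R^\lambda_\alpha$ of $\osp(1|2n)$. Our first
result lifts the building blocks of Webster's theory.

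\begin{thm}\label{thm:lift}
The algebra $T_\ell$ is free of finite rank over $\cO$, and $\overline{T_\ell}$
is Webster's tensor product algebra for $V(\lambda)^{\otimes\ell}$. Up to
shifts, Webster's bimodules for a crossing, a leftmost cup and a leftmost cap
are the reductions of $\cO$-free bimodules $B_k$, $K$ and $K^*$. The bimodule
$B_k$ is an ideal of $T_\ell$ generated by an idempotent, and it is invertible
in the derived category.
\end{thm}

The freeness is proved by adapting an exact sequence of Kang and Kashiwara
\cite{KK}. The cup comes from $R^\lambda_{2\lambda}$, which has defect zero.
Tensor product versions of spin Hecke superalgebras have also been studied by
Moran \cite{Mo}; we do not use his results.

For a word $\beta$ in the generators $\sigma_k^{\pm1}$ of the braid group
$\Br_{2m}$, let $B_\beta$ be the corresponding derived tensor product of the
$B_k^{\pm1}$. Composing $m$ cups gives a $T_{2m}$-module $L_m$, with $\cO$-dual
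$L_m^*$. Put
\begin{equation}\label{eq:C}
 C(\beta)=L_m^*\Lot_{T_{2m}}B_\beta\Lot_{T_{2m}}L_m .
\end{equation}
Let $\mathsf H_\lambda(\LL)$ be Webster's homology over $\F$ of an oriented
framed link $\LL$ whose components are coloured by $V(\lambda)$. The following
is the main theorem.

\begin{thm}\label{thm:main}
Let $\LL$ be an oriented framed link and let $\beta$ be a braid word with plat
closure $\LL$. With the shift fixed in Definition~\ref{def:H}, the cohomology
$H_\lambda(\LL)$ of $C(\beta)$ is an invariant of $\LL$, up to isomorphism of
bigraded $\cO$-modules. It has the following properties.
\begin{enumerate}[label=\textup{(\roman*)}]
\item There are exact sequences of graded vector spaces
\[
 0\to H^p_\lambda(\LL)/2H^p_\lambda(\LL)\to\mathsf H^p_\lambda(\LL)\to
 \{h\in H^{p+1}_\lambda(\LL):2h=0\}\to0 .
\]
\item $H_\lambda(\LL)$ is finitely generated in each cohomological degree and
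in each internal degree. It is finitely generated if $V(\lambda)$ is the spin
representation.
\item The graded Euler characteristic of $\Q\otimes H_\lambda(\LL)$ is the
Reshetikhin--Turaev invariant of $\LL$ for $V(\lambda)$, normalized as in
\cite{W1}.
\end{enumerate}
\end{thm}

We never prove braid relations for the $B_k$. The point is that
$\overline{L_m}$ has only one lift to $\cO$. So every isotopy which ends at a
row of cups lifts from characteristic $2$, and by Birman's theorem on plats
\cite{Bir} no other isotopies are needed. The idea of lifting derived
equivalences along a local ring goes back to Rickard \cite{Ri}, and Birman's
theorem was used to construct the Jones polynomial by Bigelow \cite{Big}.

Property (i) alone does not separate the new theory from the even one. Our
third result does.

\begin{thm}\label{thm:torus}
Let $n=1$ and let $V(\lambda)$ be two-dimensional. For $k\ge1$, let $\LL_k$ be
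the $(2,k)$ torus link of Notation~\ref{not:torus}. Then $H_\lambda(\LL_k)$ is
free of rank $2k$. After the usual change of gradings, it is isomorphic to odd
Khovanov homology with coefficients in $\cO$. In particular the trefoil
$\LL_3$ has homology of rank $6$, whereas its Khovanov homology has rank $4$.
\end{thm}

We expect that in this case $H_\lambda$ is odd Khovanov homology for all
links, but we do not prove this. The method gives coefficients in $\Z_{(2)}$,
and hence in $\Q$, and says nothing about odd torsion. All components of a
link carry the same colour.

The paper is organized as follows. Section~\ref{sec:prelim} collects the
results that we quote. Section~\ref{sec:T} constructs the superalgebras
$T_\ell$. Section~\ref{sec:bimodules} treats crossings, cups and caps, and
proves Theorem~\ref{thm:lift}. Section~\ref{sec:homology} proves
Theorem~\ref{thm:main}, and Section~\ref{sec:rank-one} proves
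Theorem~\ref{thm:torus}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Lattices and reduction modulo $2$}
All algebras and modules are $\Z$-graded, and $q$ raises the internal degree
by one. A \emph{shift} is a functor $q^a[b]$. We write $X\sim Y$ if $X$ is
isomorphic to a shift of $Y$. A \emph{lattice} is a graded $\cO$-module whose
homogeneous components are free of finite rank.

For an algebra $A$ of finite rank, $D(A)$ is the bounded above derived
category of finitely generated modules. The space $\Hom^p(X,Y)$ consists of
the morphisms $X\to Y[p]$ of all internal degrees, and
$\Hom^*=\bigoplus_p\Hom^p$. The reduction of a complex is
$\overline X=\F\Lot_\cO X$. For $\cO$-free algebras it commutes with derived
tensor products.

We use Nakayama's lemma in three forms.

\begin{lem}\label{lem:nakayama}
Let all homogeneous components below be finitely generated over $\cO$.
\begin{enumerate}[label=\textup{(\arabic*)}]
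\item Let $f:M\to N$ be a homogeneous map to a lattice. If $M/2M\to N/2N$ is
injective, then $f$ is injective, and $M$ and $N/f(M)$ are lattices.
\item Let $X$ be a bounded above complex. If $\overline X$ is acyclic, so is
$X$. If $\overline X$ has cohomology only in degree $0$, so does $X$, and
$H^0(X)$ is a lattice with reduction $H^0(\overline X)$.
\item Let $A$ be an algebra and $M$ an $A$-module, both free of finite rank
over $\cO$. If $\overline M$ has finite projective dimension, so does $M$.
\end{enumerate}
\end{lem}

\begin{proof}
For (1), lift a basis of $M/2M$ to generators of $M$. Their images extend to a
basis of $N$. Part (2) follows from the exact sequences
\begin{equation}\label{eq:uct}
 0\to H^p(X)/2H^p(X)\to H^p(\overline X)\to\{h\in H^{p+1}(X):2h=0\}\to0 .
\end{equation}
For (3), take a syzygy $\Omega$ of $M$ with $\overline\Omega$ projective, and
let $\Omega'$ be the next syzygy. Then $\Ext^1_A(\Omega,\Omega')/2$ embeds in
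$\Ext^1_{\overline A}(\overline\Omega,\overline{\Omega'})=0$. Hence $\Omega$
is projective.
\end{proof}

\subsection{Quiver Hecke superalgebras}
Let $I=\{0,\ldots,n-1\}$ index the Cartan matrix $(a_{ij})$ of type $B_n$,
with $a_{01}=-2$ if $n\ge2$. The vertex $0$ is odd and the others are even,
and $\mathrm p(i)\in\Z/2$ is the parity of $i$. We put $d_0=1$ and $d_i=2$ for
$i>0$. The simple roots and coroots are $\nu_i$ and $h_i$, the positive root
lattice is $Q^+$, and $\lambda_i=\langle h_i,\lambda\rangle$. Since $w_0=-1$,
the module $V(\lambda)$ is self-dual and its lowest weight is
$\lambda-2\lambda$. Put $Q_{ii}=0$. For $i\ne j$, put
$Q_{ij}(u,v)=u^{-a_{ij}}+v^{-a_{ji}}$ if $a_{ij}<0$, and $Q_{ij}=1$ otherwise.

\begin{defn}[\cite{KKT}]
For $\alpha\in Q^+$ of height $N$, the $\cO$-superalgebra $R_\alpha$ is
generated by dots $x_1,\ldots,x_N$, crossings $\tau_1,\ldots,\tau_{N-1}$, and
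orthogonal idempotents $e(\bi)$ with sum $1$, indexed by the sequences
$\bi\in I^N$ of weight $\alpha$. Dots commute with the $e(\bi)$, and
$\tau_ae(\bi)=e(s_a\bi)\tau_a$. Writing $(i,j)=(i_a,i_{a+1})$, the elements
$x_ae(\bi)$ and $\tau_ae(\bi)$ have degrees $2d_i$ and $-d_ia_{ij}$, and
parities $\mathrm p(i)$ and $\mathrm p(i)\mathrm p(j)$. Generators on disjoint
strands supercommute. With $s=(-1)^{\mathrm p(i)\mathrm p(j)}$, the remaining
relations are
\begin{gather*}
 (\tau_ax_{a+1}-sx_a\tau_a)e(\bi)=(x_{a+1}\tau_a-s\tau_ax_a)e(\bi)
 =\delta_{ij}e(\bi),\\
 \tau_a^2e(\bi)=Q_{ij}(x_a,x_{a+1})e(\bi),\\
 (\tau_{a+1}\tau_a\tau_{a+1}-\tau_a\tau_{a+1}\tau_a)e(\bi)=
 \begin{cases}
 (x_{a+2}-x_a)e(\bi),&i_{a+2}=i,\ a_{ij}=-2,\\
 e(\bi),&i_{a+2}=i,\ a_{ij}=-1,\\
 0,&\text{otherwise}.
 \end{cases}
\end{gather*}
The cyclotomic quotient $R^\lambda_\alpha$ is obtained by imposing
$x_1^{\lambda_{i_1}}e(\bi)=0$ for all $\bi$.
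\end{defn}

The elements $\tau_ux^{\mathbf a}e(\bi)$, with $u\in\mathfrak S_N$ and
$\mathbf a\in\Z_{\ge0}^N$, span $R_\alpha$ by the usual rewriting. They are
independent by \cite[Corollary~3.15]{KKT}, so they form an $\cO$-basis. The
reductions of $R_\alpha$ and $R^\lambda_\alpha$ are the ordinary quiver Hecke
algebra of type $B_n$ over $\F$ and its cyclotomic quotient.

Fix a reduced expression $w_0=s_{j_t}\cdots s_{j_1}$ and put
$c_p=\langle h_{j_p},s_{j_{p-1}}\cdots s_{j_1}\lambda\rangle$. Let
$e_\lambda\in R_{2\lambda}$ be the divided power idempotent on the sequence
$j_1^{c_1}\cdots j_t^{c_t}$. It is even and of degree zero, and it is defined
over $\Z$, also at the odd vertex \cite{EKL}. Write $\mathsf E_i$ and
$\mathsf F_i$ for restriction and induction between cyclotomic quotients over
$\F$.

\begin{lem}\label{lem:lowest}
Let $\sL=\overline{R^\lambda_{2\lambda}}\,e_\lambda$. Then
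$\overline{R^\lambda_{2\lambda}}=\End_\F(\sL)$, and $\mathsf E_i\sL$ has no
nonzero endomorphism of degree $2d_i\lambda_i$.
\end{lem}

\begin{proof}
We use the categorification theorem of \cite{KK}. The class of $\sL$ is the
lowest weight vector of $V(\lambda)$. It spans its weight space and has norm
one, which gives the first assertion. Since $\mathsf F_i\sL=0$, the module
$\mathsf F_i\mathsf E_i\sL$ is a sum of $\lambda_i$ copies of $\sL$, with
consecutive shifts differing by $2d_i$. So the degrees of
$\End(\mathsf E_i\sL)=\Hom(\mathsf F_i\mathsf E_i\sL,\sL)$ form a progression
with $\lambda_i$ terms and step $2d_i$. If it is nonempty it contains $0$, and
therefore it does not contain $2d_i\lambda_i$.
\end{proof}

\subsection{Webster's link homology}\label{subsec:webster}
We recall the theory of \cite{W1} over $\F$, for the single colour $\lambda$.

\begin{notation}
A \emph{word} is a finite sequence of \emph{black} letters $i\in I$ and
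\emph{red} letters $\red$. Its subsequence of black letters is $\bw^\flat$. A
word is \emph{violating} if its first letter is black. Each algebra below has
orthogonal idempotents $e(\bw)$, indexed by words with $\ell$ red letters. Let
$e_\circ$ be the sum of those in which all red letters come first. For
$1\le k<\ell$, let $e_k$ be the sum of those in which the $k$th and
$(k+1)$st red letters are adjacent.
\end{notation}

The algebra $\widetilde\sT_\ell$ is generated by the $e(\bw)$, by dots on
black letters, and by crossings $\psi_pe(\bw)=e(s_p\bw)\psi_p$ of two adjacent
letters which are not both red. The relations are as follows.
\begin{itemize}
\item Distant generators commute, and black strands satisfy the relations of
$\overline{R_\alpha}$.
\item Dots pass through red strands. A double crossing of a red strand with a
strand of colour $i$ equals $\lambda_i$ dots on the latter.
\item The braid relation holds on three letters one of which is red, except on
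$i\red i$. There the two sides differ by $\sum_{a+b=\lambda_i-1}x^ay^b$, where
$x$ and $y$ are the two dots.
\end{itemize}
The \emph{tensor product algebra} $\sT_\ell$ is the quotient of
$\widetilde\sT_\ell$ by the violating idempotents.

The bimodule $\widetilde\sB_k$ is generated by products containing exactly one
crossing of two red strands, namely the $k$th and the $(k+1)$st. It has the
same relations, together with all braid relations involving two red strands.
The crossing bimodule is
$\sB_k=\sT_\ell\otimes_{\widetilde\sT_\ell}\widetilde\sB_k
\otimes_{\widetilde\sT_\ell}\sT_\ell$.

The module $\sL$ is a $\sT_2$-module on which only words of the form
$\red\bi\red$ act nontrivially. The bimodule of a cup at the far left is the
$(\sT_{\ell+2},\sT_\ell)$-bimodule $\sK=\sL\otimes_\F\sT_\ell$, on which words
act by concatenation. The bimodule of a cap at the far left is its reflection.
Up to a shift this is $\sK^*=\Hom_{\sT_\ell^{\rm op}}(\sK,\sT_\ell)$.

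We need the following results, which are proved over an arbitrary field.

\begin{thm}[{\cite[Chapters 4--8]{W1}}]\label{thm:webster}
\leavevmode
\begin{enumerate}[label=\textup{(\arabic*)}]
\item The algebra $\sT_\ell$ is finite-dimensional. The left module $\sB_k$
has a filtration by standard modules. Standard modules have finite projective
dimension, and none of their nonzero submodules is annihilated by $e_\circ$.
\item The functor $\sB_k\Lot-$ is an autoequivalence of $D(\sT_\ell)$.
\item Attach this functor to $\sigma_k$, its inverse to $\sigma_k^{-1}$, and
$\sK\Lot-$ and $\sK^*\Lot-$ to the leftmost cup and cap. Two composites of
these functors which represent isotopic tangles are isomorphic up to a shift.
\item For a diagram of an oriented framed link $\LL$, the cohomology of the
composite applied to $\F$ is a shift of the link invariant
$\mathsf H_\lambda(\LL)$. This invariant is finite-dimensional in each
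cohomological degree and in each internal degree, and is finite-dimensional if
$\lambda$ is minuscule. Its graded Euler characteristic is the
Reshetikhin--Turaev invariant.
\end{enumerate}
\end{thm}

In \cite{W1} the functors are normalized by shifts so as to be invariants of
oriented framed tangles. A change of framing only shifts the functor, and so
does a change of orientation because $V(\lambda)$ is self-dual. This gives the
form (3).

\subsection{Plats}
Let $\mathtt U_m$ be the tangle of $m$ adjacent cups, and $\mathtt U_m^*$ that
of $m$ adjacent caps. The \emph{plat closure} of $\beta\in\Br_{2m}$ is the link
$\mathtt U_m^*\beta\mathtt U_m$. The \emph{Hilden subgroup} is generated by
$\sigma_1$, $\sigma_2\sigma_1^2\sigma_2$ and the elements
$\sigma_{2j}\sigma_{2j-1}\sigma_{2j+1}\sigma_{2j}$. If $h$ lies in it, then
$h\mathtt U_m$ is isotopic to $\mathtt U_m$, and $\mathtt U_m^*h$ to
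$\mathtt U_m^*$. Let $\beta^+\in\Br_{2m+2}$ be obtained from $\beta$ by adding
two strands on the left.

\begin{thm}[\cite{Bir}]\label{thm:birman}
Every link is a plat closure. Two braids have isotopic plat closures if and
only if they are related by a sequence of moves
$\beta\leftrightarrow h\beta h'$, with $h,h'$ in the Hilden subgroup, and
$\beta\leftrightarrow\sigma_2\beta^+$.
\end{thm}

The second move is usually made on the right; a rotation gives the version
above.

\section{Tensor product superalgebras}\label{sec:T}

\subsection{Definition and bases}
We define the superalgebras inside a matrix algebra over $R_\alpha$. All signs
are then inherited from $R_\alpha$.

\begin{defn}\label{def:T}
Fix $\ell\ge0$ and $\alpha\in Q^+$. Consider the matrix algebra
$\bigoplus_{\bv,\bw}e(\bv^\flat)R_\alpha e(\bw^\flat)$, where $\bv,\bw$ run
over the words with $\ell$ red letters and black weight $\alpha$. Let $e(\bw)$
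and $x_ae(\bw)$ be the matrices with single entries $e(\bw^\flat)$ and
$x_ae(\bw^\flat)$ in position $(\bw,\bw)$. Let $\psi_pe(\bw)$ be the matrix
whose single entry, in position $(s_p\bw,\bw)$, is
\[
 \begin{cases}
 \tau_ae(\bw^\flat),&\text{if $w_p,w_{p+1}$ are the $a$th and $(a+1)$st
 black letters},\\
 x_a^{\lambda_i}e(\bw^\flat),&\text{if $w_p=\red$ and $w_{p+1}=i$ is the $a$th
 black letter},\\
 e(\bw^\flat),&\text{if $w_{p+1}=\red$}.
 \end{cases}
\]
Let $\tT_{\ell,\alpha}$ be the subalgebra generated by these matrices, and put
$\tT_\ell=\bigoplus_\alpha\tT_{\ell,\alpha}$. Let $J$ be the ideal generated
by the violating idempotents. The \emph{tensor product superalgebra} is
$T_\ell=\tT_\ell/J$.
\end{defn}

The parity is that of $R_\alpha$. We shift the $\Z$-grading of the rows and
columns so that both crossings of $\red$ with $i$ have degree $d_i\lambda_i$.
We omit the subscripts when they are clear. A crossing of two red letters is
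just an idempotent $e(\bw)$. Hence the ideal $\tB_k=\tT e_k\tT$ is spanned by
the products containing exactly one such crossing, that of the $k$th and
$(k+1)$st red letters.

For each word $\bw$ and each permutation $u$ of its letters, choose a reduced
expression of $u$. Let $\psi_ue(\bw)$ be the corresponding product of
crossings.

\begin{prop}\label{prop:basis}
The elements $\psi_ux^{\mathbf a}e(\bw)$, where $u$ preserves the order of the
red letters, form an $\cO$-basis of $\tT$. Those where $u$ inverts the $k$th
and $(k+1)$st red letters, and no other red pair, form an $\cO$-basis of
$\tB_k$. The reductions of $\tT$ and $\tB_k$ are $\widetilde\sT$ and
$\widetilde\sB_k$, the latter up to a shift.
\end{prop}

\begin{proof}
\textbf{Step 1. Relations.} The relations of $R_\alpha$ give, on two strands,
\begin{align}
 \tau_1x_2^{\lambda_j}e(ij)&=\pm x_1^{\lambda_j}\tau_1e(ij)
 +\delta_{ij}\,g(x_1,x_2)e(ij),\label{eq:irj}\\
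 \tau_1x_1^{\lambda_i}x_2^{\lambda_j}e(ij)&=
 \pm x_1^{\lambda_j}x_2^{\lambda_i}\tau_1e(ij).\label{eq:rij}
\end{align}
Here $g$ is a sum of the monomials $\pm x_1^ax_2^b$ with $a+b=\lambda_j-1$.
For $i=j$ odd, \eqref{eq:rij} follows from
$\tau_1x_1x_2=(1-x_2\tau_1)x_2=x_2x_1\tau_1$.

Compare the two sides of the braid relation on three letters, not all red. On
$i\red j$ and $\red ij$ they are related by \eqref{eq:irj} and \eqref{eq:rij}.
On $ij\red$ both sides are $\tau_1$. On $i\red\red$, $\red i\red$ and
$\red\red i$ both sides are $1$, $x^{\lambda_i}$ and $x^{2\lambda_i}$,
respectively. Both double crossings of $\red$ with $i$ are $x^{\lambda_i}$.
Dots pass through red strands, and distant generators supercommute. Thus every
relation of Section~\ref{subsec:webster} holds up to the signs of its terms.

\textbf{Step 2. Spanning.} We argue by induction on the number of crossings in
a product of generators. Modulo products with fewer crossings and up to sign,
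Step~1 lets us move the dots to the right and perform commutation and braid
moves. These moves turn any expression either into the chosen reduced
expression or into one containing $\psi_p^2$. They do not change the number of
times that two given strands cross, and no correction term removes a crossing
of two red strands. So the factor $\psi_p^2$ involves a black strand, and it
can be replaced by dots.

\textbf{Step 3. Independence.} Let $u^\flat$ be the permutation induced by $u$
on the black letters. The entry of $\psi_ux^{\mathbf a}e(\bw)$ is
$\pm\tau_{u^\flat}x^{\mathbf a+\mathbf c}e(\bw^\flat)$ plus terms with shorter
permutations, where $\mathbf c$ depends only on $u$ and $\bw$. For given
source and target words, $u^\flat$ determines $u$ in either family. So
independence follows from the basis of $R_\alpha$.

Finally, Step~1 gives surjections from $\widetilde\sT$ and $\widetilde\sB_k$
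onto the reductions. Step~2 applies to the sources as well, and the spanning
sets are mapped to bases. Hence both maps are isomorphisms.
\end{proof}

Concatenation gives a homomorphism from the supertensor product
$\tT_{\ell,\alpha}\otimes\tT_{\ell',\alpha'}$ to
$\tT_{\ell+\ell',\alpha+\alpha'}$. Write $\Ind$ for induction along it, and put
$M\circ M'=\Ind(M\boxtimes M')$ for supermodules $M$ and $M'$. A permutation
factors uniquely as a shuffle times a permutation of the two blocks. It
preserves the order of the red letters if and only if both factors do. So
Proposition~\ref{prop:basis} gives
\begin{equation}\label{eq:shuffle}
 \Ind V=\bigoplus_{\bw,\bw'}\bigoplus_u\psi_u\otimes e(\bw\bw')V,
\end{equation}
where $u$ runs over the shuffles of $\bw$ and $\bw'$ which preserve the order
of the red letters. In particular $\Ind$ is exact, preserves lattices, and
commutes with reduction.

\subsection{The cyclotomic quotient}
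Reduction is right exact, so $T_\ell/2T_\ell=\sT_\ell$. The next proposition
shows that $T_\ell$ has no torsion. The map in its proof is the analogue of
the one introduced in \cite[\S4]{KK}.

\begin{prop}\label{prop:free}
The algebra $T_\ell$ is free of finite rank over $\cO$. For $T_\ell$-modules
$M$ and $M'$, we have $\Ext^*_{T_\ell}(M,M')=\Ext^*_{\tT_\ell}(M,M')$.
\end{prop}

\begin{proof}
Call a $\tT$-module \emph{negligible} if it has a resolution by direct sums of
shifts of modules $\tT e(\bv)$ with $\bv$ violating. For a letter $c$, put
$P_c=\tT e(c)$, so that $P_\red=\cO$ and $P_i=\cO[x]$. Negligible modules are
closed under extensions and under $-\circ P_c$. We prove by induction on the
length of $\bw$ that $Te(\bw)$ is a lattice and $Je(\bw)$ is negligible. This
is clear if $\bw$ is violating or has length at most one.

\textbf{Step 1. Adding a letter.} Let $\bw=\bv c$, where $\bv$ begins with
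$\red$, and put $M=Te(\bv)$. The kernel of
$\tT e(\bw)=\tT e(\bv)\circ P_c\to M\circ P_c$ is $Je(\bv)\circ P_c$, which is
negligible and lies in $Je(\bw)$. It therefore suffices to show that
$J(M\circ P_c)$ is negligible and that
\[
 Te(\bw)=(M\circ P_c)/J(M\circ P_c)
\]
is a lattice. All words of $M$ begin with $\red$. If $c=\red$, then
\eqref{eq:shuffle} shows that $M\circ P_c$ has no violating words, and there
is nothing to prove.

\textbf{Step 2. A black letter.} Let $c=i$. The violating words of
$M\circ P_i$ are those in which the new letter has been shuffled to the front.
Let $V$ be the sum of their weight spaces. It is a lattice and a module over
$\tT_{0,\nu_i}\otimes\tT_\ell$. Adjunction gives a homomorphism
\[
 \varphi:\Ind V\longrightarrow M\circ P_i
\]
with image $J(M\circ P_i)$. Inducing a projective resolution of $V$ shows that
$\Ind V$ is negligible. By Lemma~\ref{lem:nakayama}(1), it remains to prove
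that $\overline\varphi$ is injective.

Every word of $V$ begins with $i\red$. By \eqref{eq:shuffle}, the violating
part of $\Ind V$ is $V$ itself, and $\overline\varphi$ is injective on it. So
$\ker\overline\varphi$ is a $\sT_\ell$-module. Let $z\in\widetilde\sT$ be the
sum of the dots on all letters $i$. It is central and of positive degree, so
it is nilpotent in the finite-dimensional algebra $\sT_\ell$. On the other
hand, $z$ acts on $\overline{M\circ P_i}$ through the operator
$z\otimes1+1\otimes x$ on $\overline M\otimes\F[x]$, which is injective. Hence
$z$ acts injectively on $\overline V$, and by \eqref{eq:shuffle} on
$\overline{\Ind V}$. Thus $\ker\overline\varphi=0$.

\textbf{Step 3. Conclusion.} The lattice $T_\ell$ has finite rank because its
reduction is finite-dimensional. As $Je(\bw)$ is negligible, we have
$\Ext^*_{\tT}(Je(\bw),M')=0$. So $\Ext^p_{\tT}(Te(\bw),M')=0$ for $p>0$, and
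projective resolutions over $T$ compute $\Ext$ over $\tT$.
\end{proof}

\section{Crossings, cups and caps}\label{sec:bimodules}

\subsection{The crossing bimodule}
For $1\le k<\ell$, define $B_k=T_\ell e_kT_\ell$.

\begin{prop}\label{prop:crossing}
The bimodule $B_k$ is a lattice with $\overline{B_k}\sim\sB_k$. The complex
$B_k^{-1}=\RHom_T(B_k,T)$ is a two-sided inverse of $B_k$ for $\Lot_T$, and
its reduction is the inverse of $\overline{B_k}$.
\end{prop}

\begin{proof}
Put $B'=\tB_k/(J\tB_k+\tB_kJ)$. By Proposition~\ref{prop:basis}, $B'/2B'$ is a
shift of $\sB_k$. The inclusion $\tB_k\subseteq\tT$ induces a map
$\mu:B'\to T$ with image $B_k$. Since $e_\circ=e_\circ e_k$, we have
$e_\circ\tB_k=e_\circ\tT$ and $e_\circ(J\tB_k+\tB_kJ)=e_\circ J$. Therefore
$\mu$ restricts to an isomorphism $e_\circ B'\to e_\circ T$, and the kernel of
the reduction of $\mu$ is annihilated by $e_\circ$. By
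Theorem~\ref{thm:webster}(1), this kernel is zero. By
Proposition~\ref{prop:free} and Lemma~\ref{lem:nakayama}(1), $B'\cong B_k$ is
a lattice.

The left module $B_k$ has finite projective dimension, by
Theorem~\ref{thm:webster}(1) and Lemma~\ref{lem:nakayama}(3). Hence
$\RHom_T(B_k,-)=B_k^{-1}\Lot_T-$, and this functor commutes with reduction.
The unit $T\to B_k^{-1}\Lot B_k$ and the counit $B_k\Lot B_k^{-1}\to T$ are
quasi-isomorphisms modulo $2$, by Theorem~\ref{thm:webster}(2). Apply
Lemma~\ref{lem:nakayama}(2) to their cones.
\end{proof}

\subsection{Cups and caps}
We first identify two quotients of $\tT$ with quotients of $R_\alpha$.

\begin{lem}\label{lem:corner}
We have $T_{1,\alpha}=R^\lambda_\alpha$. Let $f\in\tT_{2,\alpha}$ be the sum
of the idempotents $e(\red\bi\red)$, and let $N$ be the height of $\alpha$.
Then $\tT_{2,\alpha}/\tT(1-f)\tT$ is the quotient of $R^\lambda_\alpha$ by the
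elements $x_N^{\lambda_{i_N}}e(\bi)$.
\end{lem}

\begin{proof}
Clearly $f\tT f=R_\alpha$. Let $\bw=\bi_0\red\bi_1\red\bi_2$. Starting from
$\red\bi_0\bi_1\bi_2\red$, let $c$ be the product of crossings that moves
$\bi_0$ to the left and $\bi_2$ to the right of the red letters. Let $c'$ be
the product that moves them back. For suitable reduced expressions,
Proposition~\ref{prop:basis} gives $e(\bw)\tT f=cR_\alpha$ and
$f\tT e(\bw)=R_\alpha c'$. Up to sign, $c'c$ is the product of the
$x_a^{\lambda_{i_a}}$ over the letters of $\bi_0$ and $\bi_2$. So
$f\tT(1-f)\tT f$ is generated by the elements $x_1^{\lambda_{i_1}}e(\bi)$ and
$x_N^{\lambda_{i_N}}e(\bi)$. The same argument with one red letter gives the
first assertion.
\end{proof}

The component $R^\lambda_{2\lambda}$ has defect zero, so over an algebraically
closed field it is semisimple by \cite[\S4.1]{LS}. We need an integral form of
this fact.

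\begin{prop}\label{prop:L}
The supermodule $L=R^\lambda_{2\lambda}e_\lambda$ is a lattice with reduction
$\sL$, and $R^\lambda_{2\lambda}=\End_\cO(L)$. It is a $T_2$-supermodule with
$(1-f)L=0$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:corner} and Proposition~\ref{prop:free},
$R^\lambda_{2\lambda}$ is a lattice, and so is its summand $L$. The map
$R^\lambda_{2\lambda}\to\End_\cO(L)$ is bijective modulo $2$ by
Lemma~\ref{lem:lowest}, hence bijective.

By Lemma~\ref{lem:corner}, it remains to show that $x_N^{\lambda_i}$
annihilates the sum $M$ of the spaces $e(\bi)L$ with $i_N=i$. This operator
has degree $2d_i\lambda_i$ and supercommutes with $R_{2\lambda-\nu_i}$. If it
were nonzero, we could divide it by the largest possible power of $2$. The
reduction would be a nonzero endomorphism of $\overline M=\mathsf E_i\sL$ of
degree $2d_i\lambda_i$, contrary to Lemma~\ref{lem:lowest}.
\end{proof}

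\begin{defn}
The \emph{cup bimodule} is $K=L\circ T_\ell$, and the \emph{cap bimodule} is
$K^*=\Hom_{T_\ell^{\rm op}}(K,T_\ell)$. Put $L_0=\cO$ and
$L_{m+1}=K\otimes_{T_{2m}}L_m=L\circ L_m$. Put $L_m^*=\Hom_\cO(L_m,\cO)$.
\end{defn}

\begin{proof}[Proof of Theorem~\ref{thm:lift}]
The words of $L$ begin and end with $\red$, and the nonempty words of $T_\ell$
begin with $\red$. So only the trivial shuffle occurs in \eqref{eq:shuffle},
and $K=L\otimes_\cO T_\ell$. It has no violating words, so it is a
$(T_{\ell+2},T_\ell)$-bimodule. It is free as a right module and has reduction
$\sK$. Hence $K^*$ is free as a left module and has reduction $\sK^*$. The
other assertions are Propositions~\ref{prop:free} and~\ref{prop:crossing}.
\end{proof}

This freeness also gives $L_{m+1}=K\Lot L_m$ and $L_{m+1}^*=L_m^*\Lot K^*$.

\section{The link homology}\label{sec:homology}

\subsection{Uniqueness of lifts}
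The module $L_m$ is determined by the character of its reduction.

\begin{lem}\label{lem:unique}
Let $X\in D(T_{2m})$. Suppose that for every word $\bw$, the cohomology of
$e(\bw)\overline X$ is isomorphic to $e(\bw)\overline{L_m}$ as a bigraded
vector space. Then $X\cong L_m$. The same holds for right modules and $L_m^*$.
\end{lem}

\begin{proof}
Let $f_m$ be the sum of the idempotents
$e(\red\bi_1\red\,\red\bi_2\red\cdots\red\bi_m\red)$ in which every $\bi_t$
has weight $2\lambda$. Then $f_mL_m=L_m$. By Lemma~\ref{lem:nakayama}(2), $X$
is a lattice in cohomological degree zero, and $(1-f_m)X=0$. So $X$ and $L_m$
are modules over $A=T/T(1-f_m)T$.

Of the two words joined by a crossing of a red and a black letter, at most one
occurs in $f_m$. All these crossings therefore vanish in $A$, and $A$ is
generated by the dots and crossings inside the blocks $\bi_t$. The first dot
of each block satisfies the cyclotomic relation, since its $\lambda_i$th power
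is a double crossing with the preceding red letter. Thus $A$ is a quotient of
$(R^\lambda_{2\lambda})^{\otimes m}$. This algebra acts on
$L_m=L^{\boxtimes m}$. Its map to $\End_\cO(L_m)$ is bijective modulo $2$ by
Lemma~\ref{lem:lowest}, hence bijective. So $A=\End_\cO(L_m)$.

It follows that $X\cong L_m\otimes_\cO W$ for a lattice $W$. Comparing graded
ranks gives $W=\cO$. The proof for right modules is the same.
\end{proof}

A derived tensor product of the bimodules $B_k^{\pm1}$, $K$ and $K^*$
represents a tangle, as in Theorem~\ref{thm:webster}(3).

\begin{prop}\label{prop:rigid}
Let $Z$ be such a product. If its tangle is isotopic to $\mathtt U_m$, then
$Z\sim L_m$. If its tangle is isotopic to $\mathtt U_m^*$, then $Z\sim L_m^*$.
\end{prop}

\begin{proof}
By Theorem~\ref{thm:lift}, $\overline Z$ is a shift of the same product of
Webster's bimodules. In the first case Theorem~\ref{thm:webster}(3) gives
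$\overline Z\sim\overline{L_m}$. In the second it shows that the functor
$\overline Z\Lot-$ is a shift of $\overline{L_m^*}\Lot-$, and we evaluate both
on the modules $\sT e(\bw)$. In either case a shift of $Z$ satisfies the
hypothesis of Lemma~\ref{lem:unique}.
\end{proof}

\subsection{Invariance}
We now check Birman's moves for the complex \eqref{eq:C}. Write $\beta^{-1}$
for the formal inverse of a word $\beta$. By Proposition~\ref{prop:crossing},
$B_{\beta^{-1}}$ is inverse to $B_\beta$.

\begin{prop}\label{prop:invariance}
If two braid words $\beta$ and $\beta'$ have isotopic plat closures, then
$C(\beta)\sim C(\beta')$.
\end{prop}

\begin{proof}
By Theorem~\ref{thm:birman}, there are three cases.

\textbf{Case 1: $\beta'=\beta h$ in $\Br_{2m}$, with $h$ in the Hilden
subgroup.} This includes the case of two words for the same braid. The tangle
$\beta^{-1}\beta'\mathtt U_m$ is isotopic to $\mathtt U_m$. By
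Proposition~\ref{prop:rigid}, $B_{\beta^{-1}}\Lot B_{\beta'}\Lot L_m\sim L_m$.
Hence $B_{\beta'}\Lot L_m\sim B_\beta\Lot L_m$.

\textbf{Case 2: $\beta'=h\beta$ as words, with $h$ in the Hilden subgroup.}
Proposition~\ref{prop:rigid} gives $L_m^*\Lot B_h\sim L_m^*$.

\textbf{Case 3: $\beta'=\sigma_2\beta^+$ as words.} Put
\[
 Z=L_m^*\Lot K^*\Lot B_2\Lot B_{\beta^+}\Lot K\Lot B_{\beta^{-1}} .
\]
Since $L_{m+1}=K\Lot L_m$ and $L_{m+1}^*=L_m^*\Lot K^*$, we have
$C(\beta')\cong Z\Lot B_\beta\Lot L_m$. In the tangle of $Z$, the braid
$\beta^+$ slides past the cup and cancels $\beta^{-1}$. The cup, the crossing
$\sigma_2$ and the cap then form a curl on the first strand. So the tangle is
isotopic to $\mathtt U_m^*$, and $Z\sim L_m^*$ by
Proposition~\ref{prop:rigid}. Hence $C(\beta')\sim C(\beta)$.
\end{proof}

Let $\beta$ have plat closure $\LL$. By Theorems~\ref{thm:lift}
and~\ref{thm:webster}(4), the cohomology of $\overline{C(\beta)}$ is a shift of
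$\mathsf H_\lambda(\LL)$. This space is nonzero, since its Euler
characteristic at $q=1$ is $\pm(\dim V(\lambda))^c$ for a link with $c$
components. It is bounded above and finite-dimensional in each cohomological
degree. So it is not isomorphic to a nontrivial shift of itself.

\begin{defn}\label{def:H}
The \emph{odd homology} $H_\lambda(\LL)$ is the cohomology of the unique shift
of $C(\beta)$ whose reduction has cohomology $\mathsf H_\lambda(\LL)$. As in
\cite{W1}, the internal shift may be fractional.
\end{defn}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:invariance}, the normalized complexes of two words
for $\LL$ differ by a shift. Their reductions both have cohomology
$\mathsf H_\lambda(\LL)$, so the shift is trivial. This proves invariance.

Part (i) is \eqref{eq:uct}. Each $H^p_\lambda(\LL)$ is finitely generated, as
$C(\beta)$ is a bounded above complex of finitely generated modules. So (ii)
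follows from (i), Nakayama's lemma and Theorem~\ref{thm:webster}(4), since the
spin representation is minuscule. By (i), a free cyclic summand of
$H_\lambda(\LL)$ contributes one dimension to $\mathsf H_\lambda(\LL)$ in the
same bidegree. A torsion cyclic summand contributes one dimension in each of
two adjacent cohomological degrees. The Euler characteristics therefore agree,
which proves (iii).
\end{proof}

\section{The case of rank one}\label{sec:rank-one}

In this section $n=1$ and $\lambda_0=1$. The only black letter is $0$, and $L$
has rank one, with word $\red0\red$. For an element of $\Hom^p$ of internal
degree $d$, we call $p+d$ its \emph{$\delta$-degree}.

\subsection{Extensions between cups}
The parity of the dot enters through the following lemma.

\begin{lem}\label{lem:exterior}
We have $\Ext^*_{T_2}(L,L)=\cO[\theta]/(\theta^2)$, where $\theta\in\Ext^2$ is
odd and has internal degree $-2$. The algebra $\Ext^*_{T_4}(L_2,L_2)$ is an
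exterior algebra over $\cO$ on two generators of this bidegree.
\end{lem}

\begin{proof}
Put $\bu=\red0\red$ and $\bv=\red\red0$, and let $a=\psi_2e(\bu)$ and
$b=\psi_2e(\bv)$. Then $a$ is even, $b$ is odd, and both have degree $1$. By
Proposition~\ref{prop:basis}, $T_{2,\nu_0}$ has basis $e(\bu),e(\bv),a,b,ab$,
and $ba=0$. So $L$ has the projective resolution
\[
 0\to q^2Te(\bu)\xrightarrow{\ \cdot b\ }qTe(\bv)\xrightarrow{\ \cdot a\ }
 Te(\bu)\to L\to0 .
\]
This gives the first assertion, with $\theta$ of parity
$\mathrm p(a)+\mathrm p(b)=\bar1$.

The restriction of $L_2=L\circ L$ to $\tT_{2,\nu_0}\otimes\tT_{2,\nu_0}$ is
$L\boxtimes L$. By Proposition~\ref{prop:free} and adjunction, the exact
functor $\Ind$ induces an algebra isomorphism
\[
 \Ext^*_{T_2}(L,L)\otimes\Ext^*_{T_2}(L,L)\xrightarrow{\ \sim\ }
 \Ext^*_{T_4}(L_2,L_2),
\]
where the source is a supertensor product. The two copies of $\theta$ are odd
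and of even cohomological degree, so they anticommute.
\end{proof}

Put $U=T_4/B_1$. The inclusion of $B_1$ gives a triangle
\begin{equation}\label{eq:triangle}
 B_1\Lot X\longrightarrow X\longrightarrow U\Lot X\longrightarrow
 B_1\Lot X[1]\qquad(X\in D(T_4)).
\end{equation}

\begin{lem}\label{lem:U}
We have $U\cong K\otimes_{T_2}K^*$ and $B_1\Lot L_2\cong q^2L_2[1]$.
\end{lem}

\begin{proof}
Words beginning with $\red00$ vanish in $T_4$. Indeed, on such a word $x_1=0$,
so $\tau_1x_2=1$, and $\tau_1^2=0$ forces $1=0$. By \eqref{eq:irj}, the
idempotent of a word beginning with $\red0\red0$ is a sum of two products of
crossings. These pass through words beginning with $\red00$ and $\red\red$, so
the idempotent vanishes in $U$. Thus only words beginning with
$\red0\red\red$ survive in $U$, and their first dot is zero. It follows that
concatenation with $\red0\red$ maps $T_2$ onto $U$. The action of $U$ on
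$K=L\otimes T_2$ is a left inverse of this map. So $U\cong T_2$ as algebras,
and $U\cong K\otimes_{T_2}K^*$ as bimodules.

By Proposition~\ref{prop:rigid}, $B_1\Lot L_2\cong q^cL_2[t]$, with $t\ge0$
because tensoring is right exact. The map $L_2\to U\otimes L_2$ is an
isomorphism. So by \eqref{eq:triangle}, the complex of $U$-modules
$Y=U\Lot L_2$ has cohomology $L_2$ in degree $0$ and $q^cL_2$ in degree
$-t-1$. Under $U\cong T_2$ the module $L_2$ corresponds to $L$. Hence
$\Hom^*_U(Y,L_2)$ lies in a long exact sequence with $\Ext^*_{T_2}(L,L)$ and a
shift of it, both of rank two. By adjunction it equals
$\Ext^*_{T_4}(L_2,L_2)$, which has rank four, so there is no cancellation.
Comparing bidegrees in Lemma~\ref{lem:exterior} gives $c=t+1=2$.
\end{proof}

\subsection{Torus links}
We present the links so that all twisting is by $\sigma_1$.

\begin{notation}\label{not:torus}
Choose $\gamma\in\Br_4$ such that $\gamma\mathtt U_2$ is isotopic to two
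nested cups. Let $\LL_k$ be the plat closure of
$\gamma^{-1}\sigma_1^{-k}\gamma$, with any orientation and framing. It is a
$(2,k)$ torus link.
\end{notation}

For every word $\beta$, the $\cO$-dual of $C(\beta)$ is
$\RHom(B_\beta\Lot L_m,L_m)$. So Lemma~\ref{lem:exterior} and
Proposition~\ref{prop:invariance} show that $\Hom^*(B_\beta\Lot L_m,L_m)$ is
free of rank two whenever the plat closure of $\beta$ is the unknot.

\begin{proof}[Proof of Theorem~\ref{thm:torus}]
Write $\mathbb B=B_1\Lot-$ and put
\[
 A=B_\gamma\Lot L_2,\qquad X_j=\mathbb B^jA,\qquad
 Y_j=\mathbb B^j(U\Lot A)\qquad(j\ge0).
\]
The dual of $C(\gamma^{-1}\sigma_1^{-k}\gamma)$ has cohomology $\Hom^*(A,X_k)$.
We show that this is free of rank $2k$. For $k=1$ this holds because $\LL_1$
is the unknot.

By Lemma~\ref{lem:U} and Proposition~\ref{prop:rigid}, $Y_0\sim L_2$ and
$Y_j\cong q^{2j}Y_0[j]$. Applying $\mathbb B^j$ to \eqref{eq:triangle} gives
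triangles
\begin{equation}\label{eq:tower}
 X_{j+1}\longrightarrow X_j\xrightarrow{\ s_j\ }Y_j
 \xrightarrow{\ t_j\ }X_{j+1}[1].
\end{equation}
For $j\ge1$ put $\vartheta_j=s_jt_{j-1}:Y_{j-1}\to Y_j[1]$. Since $t_js_j=0$,
we have $\vartheta_1s_0=0$ and $\vartheta_{j+1}\vartheta_j=0$. We regard each
$\vartheta_j$ as an element of $\Hom^2(Y_0,Y_0)\cong\Ext^2(L_2,L_2)$.

\textbf{Step 1. The module $V=\Hom^*(A,Y_0)$.} It is free of rank two, because
the plat closure of $\gamma$ is the unknot. By Lemma~\ref{lem:exterior},
$\Hom^*(A,A)$ has rank four and lies in $\delta$-degree $0$. Since
$\Hom^*(A,X_1)$ has rank two, the long exact sequence of \eqref{eq:tower} for
$j=0$ shows that the map $\Hom^*(A,A)\to V$, $y\mapsto s_0y$, is onto over
$\Q$. Hence $V$ lies in $\delta$-degree $0$, and $\vartheta_1V=0$.

\textbf{Step 2. Every $\vartheta_j$ annihilates $V$.} As
$\vartheta_{j+1}=\mathbb B(\vartheta_j)$, the $\vartheta_j$ are all zero or
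all nonzero. In an exterior algebra, two nonzero linear elements with zero
product are proportional over $\Q$. By Lemma~\ref{lem:exterior}, each
$\vartheta_j$ is therefore a rational multiple of $\vartheta_1$. Since $V$ is
torsion-free, $\vartheta_jV=0$.

\textbf{Step 3. Induction.} The module $\Hom^*(A,Y_j)$ lies in $\delta$-degree
$j$, and $\Hom^*(A,Y_j[-1])$ lies in $\delta$-degree $j+1$. By induction and
\eqref{eq:tower}, $\Hom^*(A,X_j)$ lies in $\delta$-degrees at most $j$. For
$j\ge1$, its part of $\delta$-degree $j$ comes from $\Hom^*(A,Y_{j-1}[-1])$
through $t_{j-1}$. By Step~2, $s_j$ then induces the zero map
$\Hom^*(A,X_j)\to\Hom^*(A,Y_j)$. We obtain exact sequences
\[
 0\to\Hom^*(A,Y_j[-1])\to\Hom^*(A,X_{j+1})\to\Hom^*(A,X_j)\to0\qquad(j\ge1).
\]
Thus $\Hom^*(A,X_k)$ is free of rank $2k$, and so is $H_\lambda(\LL_k)$.

By Theorem~\ref{thm:main}(i), the reduction of $H_\lambda(\LL_k)$ is
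$\mathsf H_\lambda(\LL_k)$. This is Khovanov homology over $\F$, after a change
of gradings \cite{W2}. Odd Khovanov homology of the alternating link $\LL_k$
is also free, and has the same reduction \cite[\S\S1 and 5]{ORS}. Two free
bigraded $\cO$-modules with the same reduction are isomorphic.
\end{proof}

\end{document}
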